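\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HT}[3]{\{#1\}\ #2\ \{#3\}}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\ITE}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3\ \kw{fi}}
\newcommand{\IFF}[2]{\kw{if}\ #1\to #2\ \kw{fi}}
\newcommand{\WH}[2]{\kw{while}\ #1\ \kw{do}\ #2\ \kw{od}}
\newcommand{\BL}[1]{\kw{begin\ local}\ #1\ \kw{end}}
\newcommand{\push}{\triangleright}
\newcommand{\ret}{\mathit{ret}}
\newcommand{\var}{\mathit{var}}
\newcommand{\chg}{\mathit{change}}
\newcommand{\free}{\mathit{free}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{note}[theorem]{Note}

\title{Completeness for Recursive and Object-Oriented Programs:\\
a Stack-Based Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Apt, de Boer, Olderog and de Gouw that their proof systems for partial and strong partial correctness of recursive and object-oriented programs are relatively complete. The usual completeness proofs for recursion use auxiliary variables to freeze a state. We use instead one natural number that codes the control stack. A single first-order assertion, stating that this stack can be safely executed, then supplies all loop invariants and all specifications of calls, and one structural induction covers all four proof systems. The proof needs no most general formulas, no translation of derivations and no quantification over arrays. Expressibility is proved, not assumed.
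\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

A proof system in the style of \cite{Hoa69} is \emph{relatively complete} \cite{Coo78} if it derives every true correctness formula once all true assertions may be used as premises. In \cite{ABOG12} Apt, de Boer, Olderog and de Gouw established this property for a language with mutually recursive procedures, call-by-value parameters, local variables, failures, infinite arrays and abstract data types (their Theorem 9.9), and carried it over to object-oriented programs.

Their argument has three parts. First, weakest preconditions are shown to be expressible, by coding the terminating and the failing computations. Next, each call receives two specifications, one in which fresh variables freeze a whole state and one for divergence, and every true specification is recovered from these. Finally, derivations about recursive programs are translated into derivations about object-oriented ones.

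We show here that no state has to be frozen. What a call must achieve is determined by what remains to be executed after it. A state contains infinite arrays, but the remaining program is finite, so it fits into one number $k$. Let $W(k)$ state that executing $k$ from the current state does not violate the specification of the main program, and let $T\push k$ code `first $T$, then $k$'. We derive
\[
\HT{W(T\push k)}{T}{W(k)}
\]
for each part $T$ of the program. Each case of the induction follows one step of the operational semantics.

\subsection{Related work}

The standard route to completeness for recursion is the method of \emph{most general formulas} of \cite{Gor75}; see \cite{AO19} for a survey. Concise versions of it appear in \cite{Ohe99,Nip02} and, with failures, in \cite{Sch06}. There assertions are arbitrary predicates on states, so expressibility is not an issue. For call-by-value the method is refined in \cite{AB19} and \cite{BH21}, which deal with partial correctness and assume an expressive assertion language. For abstract data types \cite{TZ88} and for objects \cite{EO15}, expressibility is obtained in weak second-order languages.

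The work closest in spirit to ours is \cite{BM75}. It proves the inductive assertion method complete for parameterless recursive schemes by means of an \emph{infinite} system of assertions, indexed by the pending calls. In \cite{AM80} the system is made finite by passing to pairs of states. Our proof can be seen as turning the index of \cite{BM75} into a variable of one first-order assertion, which the substitution rule then manipulates.

We also use two familiar ideas from semantics: representing continuations as data \cite{Rey72}, and reading a correctness formula as a statement about safety under all continuations \cite{AB07}. From \cite{ABOG12} we take the enumeration of values by fresh arrays and the view of instance variables as arrays.

\subsection{Technical contributions}

We prove completeness of the four systems $\mathit{PR}^+$, $\mathit{SPR}^+$, $\mathit{PO}^+$ and $\mathit{SPO}^+$ of \cite{ABOG12}, with the same rules and under the same conventions. None of the lemmas of that paper is used. The only imported result is G\"odel's coding of finite sequences of numbers. The proof is simpler than the ones based on most general formulas in the following respects.
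\begin{itemize}
\item Their central step, which recovers an arbitrary true specification of a call from the most general one, disappears. Our assumptions about calls are adapted by substituting a term for $k$.
\item Only one predicate has to be expressed, and no calculus of weakest preconditions or strongest postconditions is needed.
\item Divergence needs no treatment, and failure costs one conjunct of $W$. Method calls are handled together with procedure calls, so derivations need not be translated.
\end{itemize}
Moreover, our derivations stay first-order. Freezing a state copies its arrays, and in \cite[Lemma 9.7]{ABOG12} the copies are then quantified away, although assertions are defined there with quantifiers over simple variables only. We need no such step.

\subsection{Plan of the paper}

Sections \ref{sec:prelim} and \ref{sec:proof} recall the languages and the proof systems. Section \ref{sec:complete} contains the whole completeness proof. Section \ref{sec:ext} is a supplement on a convention of \cite{ABOG12} concerning states. The standard proof rules are listed in the appendix.

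\section{Preliminaries}\label{sec:prelim}

\subsection{Expressions and assertions}

The \emph{basic types} include $\kw{Boolean}$, the type $\kw{nat}$ of natural numbers with $0,1,+,\cdot,<$, and the infinite type $\kw{object}$ with the constant $\kw{null}$. Each basic type has equality and conditional expressions. Any further types and operations may be present. A variable is \emph{simple} or an \emph{array} with subscripts and values of basic types. We regard a simple variable as an array with no subscripts. A \emph{location} is a variable together with values for its subscripts, and a \emph{state} $\sigma$ gives each location a value. \emph{Assertions} are built from Boolean expressions by connectives and by quantifiers over simple variables.

Object-oriented programs also have a simple variable $\kw{this}$ and \emph{instance variables}, of which each object owns a copy. As a matter of notation we write the owner as a first subscript. So $s.x$ is $x[s]$ and $s.a[\bar s]$ is $a[s,\bar s]$, and an omitted owner is $\kw{this}$.

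An \emph{action} $\alpha$ is $\mathit{skip}$, an assignment $a[\bar t]:=t$, or a parallel assignment $\bar x:=\bar t$ to distinct simple variables. It turns $\sigma$ into a state $\alpha(\sigma)$ and determines a substitution $[\alpha]$. For $\mathit{skip}$ this is the identity, and for simple variables it is the usual one. For $\alpha\equiv a[\bar t]:=t$ it commutes with all constructs, bound variables being renamed, except that
\[
(a[\bar s])[\alpha]\ \equiv\ \ITE{\bar s[\alpha]=\bar t}{t}{a[\bar s[\alpha]]}.
\]
This clause tests whether the location read is the one written. So induction on expressions and assertions gives, for each assertion $r$,
\begin{equation}\label{eq:subst}
\sigma\models r[\alpha]\quad\text{iff}\quad\alpha(\sigma)\models r.
\end{equation}

We adopt the standing convention of \cite[Section 9.1]{ABOG12}.

\medskip\noindent
\textbf{Enumeration convention.} For each basic type there is a reserved array variable from $\kw{nat}$ to that type. It occurs neither in programs nor in the specifications to be proved. Only states in which these arrays are surjective are considered.

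\medskip\noindent
We write $h$ for each of these arrays and $h[\bar\imath]$ for $h[i_1],\dots,h[i_l]$. An assertion is \emph{true} if it holds in all considered states.

\subsection{Programs}

Statements are given by the grammar
\begin{align*}
S::={}&\alpha\mid S_1;S_2\mid \ITE{B}{S_1}{S_2}\mid \WH{B}{S_1}\mid{}\\
&\IFF{B}{S_1}\mid \BL{\bar x:=\bar t;S_1}\mid C,
\end{align*}
where $C$ is a \emph{call}. A program consists of a main statement and a finite set $D$ of declarations, which may be mutually recursive. In a \emph{recursive program} these declare procedures, $P(\bar u)::S_1$. In an \emph{object-oriented program} they declare methods, $m(\bar u)::S_1$. Each call $C$ has a \emph{guard} $G_C$ and a \emph{block} $\widehat C$:
\[
\begin{array}{l|l|l}
C & G_C & \widehat C\\ \hline
P(\bar t) & \kw{true} & \BL{\bar u:=\bar t;S_1}\\
s.m(\bar t) & s\ne\kw{null} & \BL{\kw{this},\bar u:=s,\bar t;S_1}
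\end{array}
\]

Let $\var(S)$ be the set of variables of $S$, and $\chg(S)$ the set of variables assigned in $S$ outside the blocks that declare them. The sets $\var(D)$ and $\chg(D)$ are analogous, with formal parameters counted as local. As in \cite{ABOG12}, local and global variables have different names and programs do not assign to $\kw{this}$. Hence, if $T$ is a block of the program or a block $\widehat C$, its local variables $\bar x$ satisfy
\begin{equation}\label{eq:local}
\{\bar x\}\cap(\chg(D)\cup\chg(T))=\emptyset.
\end{equation}

\subsection{Semantics}

Let $E$ be the empty statement. The transitions from $\langle S,\sigma\rangle$ are as follows.
\[
\begin{array}{l|l}
S & \text{successor}\\ \hline
\alpha & \langle E,\alpha(\sigma)\rangle\\
\ITE{B}{S_1}{S_2} & \langle S_1,\sigma\rangle\text{ if }\sigma\models B,\text{ else }\langle S_2,\sigma\rangle\\
\WH{B}{S_1} & \langle S_1;S,\sigma\rangle\text{ if }\sigma\models B,\text{ else }\langle E,\sigma\rangle\\
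\IFF{B}{S_1} & \langle S_1,\sigma\rangle\text{ if }\sigma\models B,\text{ else failure}\\
C & \langle\widehat C,\sigma\rangle\text{ if }\sigma\models G_C,\text{ else failure}\\
\BL{\bar x:=\bar t;S_1} & \langle\bar x:=\bar t;S_1;\bar x:=\sigma(\bar x),\sigma\rangle
\end{array}
\]
A composition executes its first component and keeps the rest. Here composition is associative with unit $E$, and a failure ends the computation.

\section{Proof theory}\label{sec:proof}

A formula $\HT{p}{S}{q}$ is true in the sense of \emph{partial correctness} if $\sigma\models p$ and $\langle S,\sigma\rangle\to^*\langle E,\tau\rangle$ imply $\tau\models q$. It is true in the sense of \emph{strong partial correctness} if, in addition, $S$ does not fail from any state satisfying $p$. We speak of the \emph{partial case} and the \emph{strong case}.

We write $A\vdash\HT{p}{S}{q}$ for derivability from the assumptions $A$ and all true assertions by the rules of the appendix. In the partial case $\vdash$ also includes the following rule, which for a procedure call is an instance of the consequence rule.

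\medskip\noindent
\textbf{RULE:} WEAKENING
\[
\frac{\HT{p\land G_C}{C}{q}}{\HT{p}{C}{q}}
\]

\noindent
Assumptions are discharged by the following rule.

\medskip\noindent
\textbf{RULE:} RECURSION
\[
\frac{A\vdash\HT{p}{S}{q},\qquad A\vdash\HT{p_i}{\widehat{C_i}}{q_i}\ \ (1\le i\le n)}{\HT{p}{S}{q}}
\]
where $A$ consists of the formulas $\HT{p_i}{C_i}{q_i}$ for $1\le i\le n$. In the strong case each implication $p_i\to G_{C_i}$ must also be true.

\medskip
This combines the rules Recursion I, II and III of \cite{ABOG12}. For recursive programs we obtain the systems $\mathit{PR}^+$ (partial case) and $\mathit{SPR}^+$ (strong case), and for object-oriented programs the systems $\mathit{PO}^+$ and $\mathit{SPO}^+$. For their soundness see \cite{ABO09}.

\section{Completeness}\label{sec:complete}

Throughout this section we fix one of the four systems, a program with main statement $S$ and declarations $D$, and assertions $p$ and $q$. Let $V$ be the finite set $\var(S)\cup\var(D)\cup\{\kw{this}\}$. A simple variable is \emph{fresh} if it is not in $V$ and does not occur in $p$ or $q$. All variables introduced below are fresh.

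Let $\mathcal S$ be the least set that contains $S$ and is closed under taking substatements and under passing from $C$ to $\widehat C$. We count $\bar x:=\bar t;T_1$ as a substatement of $\BL{\bar x:=\bar t;T_1}$. The set $\mathcal S$ is finite, since each call in it occurs in $S$ or $D$.

\subsection{Control stacks as numbers}

The polynomial $\langle m,n\rangle=(m+n)^2+m+2$ is injective on $\mathbb N^2$ and never equals $0$ or $1$. Longer tuples are nested to the right. Give the statements $T\in\mathcal S$ distinct positive numbers $\#T$ and define the terms
\[
T\push k\ \equiv\ \langle\#T,k\rangle,\qquad
\ret_T(\bar\imath,k)\ \equiv\ \langle 0,\#T,\bar\imath,k\rangle.
\]
The first means `execute $T$, then $k$'. The second is used when $T$ is a block and means `restore the local variables of $T$ to $h[\bar\imath]$, then execute $k$'. The number $0$ stands for termination and $1$ for failure.

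A \emph{move} $(e,B,\alpha,e')$ consists of a source term, a guard, an action and a target term. Each $T\in\mathcal S$ contributes the moves in the following table, where a blank guard is $\kw{true}$ and a blank action is $\mathit{skip}$. So there are finitely many moves.
{\small
\[
\begin{array}{l|l|l|l|l}
T & \text{source} & \text{guard} & \text{action} & \text{target}\\ \hline
\alpha & T\push k & & \alpha & k\\ \hline
T_1;T_2 & T\push k & & & T_1\push(T_2\push k)\\ \hline
\kw{if}\ B\ \kw{then}\ T_1 & T\push k & B & & T_1\push k\\
\quad\kw{else}\ T_2\ \kw{fi} & T\push k & \neg B & & T_2\push k\\ \hline
\WH{B}{T_1} & T\push k & B & & T_1\push(T\push k)\\
 & T\push k & \neg B & & k\\ \hline
\IFF{B}{T_1} & T\push k & B & & T_1\push k\\
 & T\push k & \neg B & & 1\\ \hline
C & T\push k & G_C & & \widehat C\push k\\
 & T\push k & \neg G_C & & 1\\ \hline
\kw{begin\ local} & T\push k & \bar x=h[\bar\imath] & & (\bar x:=\bar t;T_1)\push\ret_T(\bar\imath,k)\\
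\quad\bar x:=\bar t;T_1\ \kw{end} & \ret_T(\bar\imath,k) & & \bar x:=h[\bar\imath] & k
\end{array}
\]}

We write $(m,\sigma)\Rightarrow(m',\tau)$ if, for some move with numerals put in for $k$ and $\bar\imath$, we have $m=e$, $\sigma\models B$, $\tau=\alpha(\sigma)$ and $m'=e'$. A \emph{run} is a finite sequence of such steps.

\begin{lemma}[Simulation]\label{lem:sim}
If $(S\push0,\sigma)\Rightarrow^*(0,\tau)$, then $\langle S,\sigma\rangle\to^*\langle E,\tau\rangle$. If $(S\push0,\sigma)\Rightarrow^*(1,\tau)$, then $S$ fails from $\sigma$.
\end{lemma}

\begin{proof}
No move changes $h$. Say that $0$ codes $E$. If $m$ codes $K$, say that $T\push m$ codes $T;K$ and that $\ret_T(\bar\imath,m)$ codes $\bar x:=\sigma(h[\bar\imath]);K$, where $\bar x$ are the local variables of $T$. As pairing is injective, a code decomposes in only one way. No move starts from $0$ or $1$.

Compare the table of moves with the table of transitions. The move for $T_1;T_2$ leaves the coded statement and the state unchanged. Every other move from a code performs the transition of the coded statement, and has target $1$ exactly when that transition is a failure. For a block, the guard ensures that the saved values are the current values of $\bar x$. Since $S\push0$ codes $S$, both claims follow by induction on the length of the run.
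\end{proof}

Call a pair $(m,\tau)$ \emph{good} if $m=0$ implies $\tau\models q$ and, in the strong case, also $m\ne1$. Call a pair \emph{safe} if every pair reachable from it by $\Rightarrow^*$ is good. Safety of $(m,\sigma)$ does not depend on the values of the fresh variables in $\sigma$.

\subsection{Expressibility}

We use G\"odel's sequence lemma (see \cite[Section 6.4]{Sho67}): there are total functions $|c|$ and $c(j)$, first-order definable in $(\mathbb N,+,\cdot)$, such that for all numbers $m_0,\dots,m_{l-1}$ some $c$ satisfies $|c|=l$ and $c(j)=m_j$ for $j<l$. We use them in assertions as abbreviations.

A \emph{variant} of $\sigma$ is a state that differs from $\sigma$ only at finitely many locations of variables in $V$. A run that starts in $\sigma$ visits only variants of $\sigma$. These can be named by numbers.

\begin{lemma}[Variants]\label{lem:var}
One can associate states $\sigma^n$ ($n\in\mathbb N$) with each state $\sigma$, and an assertion $r^n$ with one additional free variable $n$ with each assertion $r$, so that
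\begin{enumerate}
\item[(i)] the states $\sigma^n$ are exactly the variants of $\sigma$, and $\sigma^n=\sigma$ if $|n|=0$;
\item[(ii)] $\sigma\models r^n$ iff $\sigma^{\sigma(n)}\models r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the variables $a\in V$ distinct numbers $\#a$ and read $n$ as a list of updates. The assertion
\[
U_a(\bar y,j)\ \equiv\ \exists l<|n|:\exists\bar\imath:\ n(l)=\langle\#a,\bar\imath,j\rangle\land\bar y=h[\bar\imath]
\]
says that $n$ lists the value $h[j]$ for the location $a[\bar y]$. Let $\sigma^n$ give this location the value $h[j]$ for the least such $j$, and let it agree with $\sigma$ on all unlisted locations. Then $\sigma^n$ is a variant of $\sigma$. Conversely, since $h$ is surjective, the finitely many changes of any variant can be listed. This proves (i).

For (ii), rename the bound variables of $r$ to fresh ones. Then arrange that the variables $a\in V$ occur only in equations $a[\bar y]=y$ with $\bar y,y$ fresh. To do so, repeatedly replace a Boolean expression $B$ with another occurrence $a[\bar s]$ by
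$\exists\bar y,y:\bar y=\bar s\land a[\bar y]=y\land B'$,
where $B'$ has $y$ in place of that occurrence. Finally, obtain $r^n$ by replacing each equation $a[\bar y]=y$ by
\begin{align*}
&\bigl(\exists j:U_a(\bar y,j)\land y=h[j]\land\forall j'<j:\neg U_a(\bar y,j')\bigr)\\
{}\lor{}&\bigl(a[\bar y]=y\land\forall j:\neg U_a(\bar y,j)\bigr).
\end{align*}
For these equations (ii) is the definition of $\sigma^n$. The other Boolean expressions have the same value in $\sigma$ and $\sigma^n$. The claim extends over connectives and quantifiers, because updating a fresh variable commutes with the map $\sigma\mapsto\sigma^n$.
\end{proof}

\begin{lemma}[Expressibility]\label{lem:expr}
There is an assertion $W(k)$, whose only free fresh variable is $k$, such that $\sigma\models W(k)$ iff $(\sigma(k),\sigma)$ is safe.
\end{lemma}

\begin{proof}
Let $\mathit{step}(m,n,m',n')$ be the disjunction, over all moves $(e,B,\alpha,e')$, of
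\begin{align*}
\exists k,\bar\imath:\ &m=e\ \land\ m'=e'\ \land\ B^n\ \land{}\\
&\bigwedge_{a\in V}\forall\bar y,y:\ (a[\bar y]=y)^{n'}\leftrightarrow\bigl((a[\bar y]=y)[\alpha]\bigr)^n.
\end{align*}
By (\ref{eq:subst}) and Lemma \ref{lem:var}(ii), the second line says in a state $\sigma$ that $\sigma^{n'}=\alpha(\sigma^n)$. So $\mathit{step}$ says that $(m,\sigma^n)\Rightarrow(m',\sigma^{n'})$. Let $\mathit{good}(m,n)$ be $m=0\to q^n$, conjoined with $m\ne1$ in the strong case. It says that $(m,\sigma^n)$ is good. Define
\begin{align*}
W(k)\ \equiv\ \forall b,c,l:\ \bigl(&b(0)=k\ \land\ |c(0)|=0\ \land{}\\
&\forall j<l:\mathit{step}(b(j),c(j),b(j+1),c(j+1))\bigr)\\
&\to\mathit{good}(b(l),c(l)).
\end{align*}
The premise implies that the pairs $(b(j),\sigma^{c(j)})$, for $j\le l$, form a run from $(\sigma(k),\sigma)$. By Lemma \ref{lem:var}(i) every run from this pair arises from some $b,c,l$ satisfying the premise. So $W(k)$ says that all these runs end in good pairs.
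\end{proof}

We write $W(e)$ for $W(k)[k:=e]$. So $\sigma\models W(e)$ iff $(\sigma(e),\sigma)$ is safe.

\subsection{Completeness proof using a single assertion}

\begin{lemma}[Preservation]\label{lem:pres}
The following assertions are true:
\begin{enumerate}
\item[(i)] $W(e)\land B\to W(e')[\alpha]$, for each move $(e,B,\alpha,e')$;
\item[(ii)] $W(0)\to q$ and, in the strong case, $\neg W(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\sigma\models W(e)\land B$. Then $(\sigma(e),\sigma)$ is safe, and hence so is its successor $(\sigma(e'),\alpha(\sigma))$. The action $\alpha$ does not change the value of $e'$, so $\alpha(\sigma)\models W(e')$. Now apply (\ref{eq:subst}).

(ii) Safe pairs are good.
\end{proof}

Let $A$ consist of one assumption for each call $C\in\mathcal S$, namely
\[
\HT{W(C\push k)\land G_C}{C}{W(k)}.
\]

\begin{lemma}[Derivability]\label{lem:der}
For all $T\in\mathcal S$ we have $A\vdash\HT{W(T\push k)}{T}{W(k)}$.
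\end{lemma}

\begin{proof}
We use induction on the structure of $T$. For each proper substatement $T'$ and each term $e$ of type $\kw{nat}$ built from fresh variables, the induction hypothesis and the substitution rule give
\begin{equation}\label{eq:ih}
A\vdash\HT{W(T'\push e)}{T'}{W(e)}.
\end{equation}
In each case we combine (\ref{eq:ih}), by the consequence rule, with the implications that Lemma \ref{lem:pres}(i) provides for the moves of $T$.

\smallskip\noindent
\emph{Action $\alpha$.} We have $W(T\push k)\to W(k)[\alpha]$, and $\HT{W(k)[\alpha]}{\alpha}{W(k)}$ is an axiom.

\smallskip\noindent
\emph{Composition $T_1;T_2$.} We obtain $\HT{W(T\push k)}{T_1}{W(T_2\push k)}$ and $\HT{W(T_2\push k)}{T_2}{W(k)}$. Apply the composition rule.

\smallskip\noindent
\emph{Conditional.} We obtain $\HT{W(T\push k)\land B}{T_1}{W(k)}$ and $\HT{W(T\push k)\land\neg B}{T_2}{W(k)}$. Apply the conditional rule.

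\smallskip\noindent
\emph{Loop.} With $e\equiv T\push k$ we obtain $\HT{W(T\push k)\land B}{T_1}{W(T\push k)}$. Apply the loop rule and then $W(T\push k)\land\neg B\to W(k)$.

\smallskip\noindent
\emph{Failure statement $\IFF{B}{T_1}$.} We obtain $\HT{W(T\push k)\land B}{T_1}{W(k)}$. In the partial case apply the failure rule. In the strong case $W(T\push k)\land\neg B\to W(1)$ and $\neg W(1)$ yield $W(T\push k)\to B$. So we can drop the conjunct $B$ and apply the failure II rule.

\smallskip\noindent
\emph{Call $C$.} We have to remove $G_C$ from the assumption about $C$. In the partial case the weakening rule does this. In the strong case $W(C\push k)\to G_C$ is true, as for the failure statement.

\smallskip\noindent
\emph{Block $\BL{\bar x:=\bar t;T_1}$.} Put
\[
r\equiv W\bigl((\bar x:=\bar t;T_1)\push\ret_T(\bar\imath,k)\bigr),\qquad
r'\equiv W(k)[\bar x:=h[\bar\imath]].
\]
From (\ref{eq:ih}) with $e\equiv\ret_T(\bar\imath,k)$ and the second move of $T$ we obtain $\HT{r}{\bar x:=\bar t;T_1}{r'}$. The variables $\bar x$ are not free in $r'$, so the block rule gives $\HT{r}{T}{r'}$. By (\ref{eq:local}) the invariance rule applies and gives
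\[
\HT{\bar x=h[\bar\imath]\land r}{T}{\bar x=h[\bar\imath]\land r'}.
\]
This postcondition implies $W(k)$, in which $\bar\imath$ is not free. So $\exists$-introduction gives
\[
\HT{\exists\bar\imath:\bar x=h[\bar\imath]\land r}{T}{W(k)}.
\]
Finally, $W(T\push k)$ implies this precondition. Indeed, since $h$ is surjective, some $\bar\imath$ satisfies $\bar x=h[\bar\imath]$, and then $r$ holds by the first move of $T$.
\end{proof}

We can now prove the main result.

\begin{theorem}[Completeness]\label{thm:main}
If $\HT{p}{S}{q}$ is true in the sense of strong partial correctness, then it is derivable in $\mathit{SPR}^+$ when $S$ is a recursive program, and in $\mathit{SPO}^+$ when $S$ is an object-oriented program. The same holds for partial correctness and the systems $\mathit{PR}^+$ and $\mathit{PO}^+$.
\end{theorem}

\begin{proof}
Let $\sigma\models p$. By Lemma \ref{lem:sim} and the truth of $\HT{p}{S}{q}$, the pair $(S\push0,\sigma)$ is safe. So $p\to W(S\push0)$ is true, and by Lemma \ref{lem:pres}(ii) so is $W(0)\to q$. Lemma \ref{lem:der} for $S$, with $0$ substituted for $k$, therefore gives
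\[
A\vdash\HT{p}{S}{q}.
\]
For each call $C\in\mathcal S$ the implication $W(C\push k)\land G_C\to W(\widehat C\push k)$ is true by Lemma \ref{lem:pres}(i). So Lemma \ref{lem:der} for $\widehat C$ gives
\[
A\vdash\HT{W(C\push k)\land G_C}{\widehat C}{W(k)}.
\]
The precondition of each assumption implies the guard of its call. Hence the recursion rule yields $\HT{p}{S}{q}$.
\end{proof}

\section{Extensions}\label{sec:ext}

The enumeration convention presupposes countable types and restricts the set of states. In this section we drop it, so truth refers to all states.

\subsection{Quantification over arrays}

\begin{corollary}[Arbitrary States]
Suppose that assertions may quantify over arrays and that $\exists$-introduction applies to arrays, as in the proof of \cite[Lemma 9.7]{ABOG12}. Then Theorem \ref{thm:main} holds without the enumeration convention, for types of any cardinality.
\end{corollary}

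\begin{proof}
Let $H$ be the conjunction of the assertions $\forall\bar\imath:\exists j:f(h[\bar\imath])=h[j]$, where $f$ ranges over the variables in $V$ and the constants and operations of the program. In any state, closing one element of each relevant type under these finitely many functions gives countable sets. So $\exists h:H$ is true.

If $H$ holds, all expressions of the program take values in the ranges of the arrays $h$. So the action of each move writes values from these ranges to locations with subscripts in these ranges, and it preserves $H$.

Section \ref{sec:complete} used surjectivity twice: to name the states of a run as $\sigma^n$, and to find $\bar\imath$ in the block case. For both $H$ suffices. Lemma \ref{lem:var}(ii) is not affected by quantified arrays once they are renamed. Hence Lemmas \ref{lem:pres} and \ref{lem:der} hold for $H\land W(k)$ in place of $W(k)$, and the proof of Theorem \ref{thm:main} derives $\HT{H\land p}{S}{q}$. Now apply $\exists$-introduction to the arrays $h$, and then the consequence rule.
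\end{proof}

\subsection{Need for the enumeration}

With first-order assertions the convention cannot simply be omitted. The following example is in the spirit of \cite{Wan78} and uses an elementary case of the decomposition technique of \cite{FV59}. As in \cite{ABOG12}, objects admit no operations beyond equality and conditional expressions.

\begin{note}[Incompleteness]
If assertions are first-order and all states are admitted, then none of the four systems is complete.
\end{note}

\begin{proof}
Let $D=\emptyset$, let $\mathit{next}$ be an array from objects to objects, and put
\begin{align*}
S_1&\equiv\WH{x\ne\kw{null}}{x,c:=\mathit{next}[x],c+1},\\
S_2&\equiv\WH{y\ne\kw{null}}{y,d:=\mathit{next}[y],d+1}.
\end{align*}
The formula $\HT{x=y\land c=0\land d=0}{S_1;S_2}{c=d}$ is true in both senses. Suppose that it is derivable.

Each derivable formula $\HT{p}{S_1;S_2}{q}$ has an intermediate assertion $r$ for which $\HT{p}{S_1}{r}$ and $\HT{r}{S_2}{q}$ are true. This follows by induction on the derivation. The composition rule supplies $r$ by soundness. The consequence and recursion rules keep $r$. For an auxiliary rule, apply to the intermediate assertions the operation that the rule applies to the preconditions.

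Take such an $r$ for our formula. Give all variables other than $x,y,c,d,\mathit{next}$ fixed values, with arrays constant and objects $\kw{null}$. On these states $r$ is equivalent to a finite disjunction of formulas $r'\land r''$, where $r'$ speaks only of objects and $r''$ only of the other types. For Boolean expressions this follows by case distinction, and the form is preserved by connectives and quantifiers.

For each $m$ choose values of $y$ and $\mathit{next}$ that form a $\kw{null}$-terminated list of length $m$. Let $\sigma_{m,n}$ have these values, with $x=\kw{null}$, $c=n$ and $d=0$. The formula about $S_1$ gives $\sigma_{m,m}\models r$, and the formula about $S_2$ gives $\sigma_{m,n}\not\models r$ for $m\ne n$. But for some $m\ne n$ the states $\sigma_{m,m}$ and $\sigma_{n,n}$ satisfy the same disjunct. Then $\sigma_{m,n}$ satisfies it too, a contradiction.
\end{proof}

\section{Conclusion}

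We obtained relative completeness for recursive and object-oriented programs from one assertion, which expresses the safety of a control stack. It is first-order because a run changes only finitely many locations. It yields a derivation because every step preserves it, and the proof rules ask for nothing more. The disjunction and conjunction rules are never used, and in the proof of Theorem \ref{thm:main} the invariance and $\exists$-introduction rules serve only to restore local variables.

\appendix
\section{Axioms and proof rules}

The following are the axioms and rules of \cite{ABOG12} that do not concern calls. The first line combines its axioms for $\mathit{skip}$ and for all kinds of assignment.

{\small
\[
\renewcommand{\arraystretch}{2.4}
\begin{array}{ll}
\text{ACTION} & \HT{p[\alpha]}{\alpha}{p}\\
\text{COMPOSITION} & \dfrac{\HT{p}{S_1}{r},\ \HT{r}{S_2}{q}}{\HT{p}{S_1;S_2}{q}}\\
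\text{CONDITIONAL} & \dfrac{\HT{p\land B}{S_1}{q},\ \HT{p\land\neg B}{S_2}{q}}{\HT{p}{\ITE{B}{S_1}{S_2}}{q}}\\
\text{LOOP} & \dfrac{\HT{p\land B}{S}{p}}{\HT{p}{\WH{B}{S}}{p\land\neg B}}\\
\text{CONSEQUENCE} & \dfrac{p\to p_1,\ \HT{p_1}{S}{q_1},\ q_1\to q}{\HT{p}{S}{q}}\\
\text{FAILURE (partial case)} & \dfrac{\HT{p\land B}{S}{q}}{\HT{p}{\IFF{B}{S}}{q}}\\
\text{FAILURE II (strong case)} & \dfrac{p\to B,\ \HT{p}{S}{q}}{\HT{p}{\IFF{B}{S}}{q}}\\
\text{BLOCK} & \dfrac{\HT{p}{\bar x:=\bar t;S}{q}}{\HT{p}{\BL{\bar x:=\bar t;S}}{q}}
\end{array}
\]}

\noindent
The block rule requires that no variable of $\bar x$ is free in $q$. In the following \emph{auxiliary rules}, $X=\var(D)\cup\var(S)$ and $Y=\chg(D)\cup\chg(S)$.

{\small
\[
\renewcommand{\arraystretch}{2.4}
\begin{array}{lll}
\text{DISJUNCTION} & \dfrac{\HT{p}{S}{q},\ \HT{r}{S}{q}}{\HT{p\lor r}{S}{q}}\\
\text{CONJUNCTION} & \dfrac{\HT{p_1}{S}{q_1},\ \HT{p_2}{S}{q_2}}{\HT{p_1\land p_2}{S}{q_1\land q_2}}\\
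\exists\text{-INTRODUCTION} & \dfrac{\HT{p}{S}{q}}{\HT{\exists x:p}{S}{q}} & x\notin X\cup\free(q)\\
\text{INVARIANCE} & \dfrac{\HT{r}{S}{q}}{\HT{p\land r}{S}{p\land q}} & \free(p)\cap Y=\emptyset\\
\text{SUBSTITUTION} & \dfrac{\HT{p}{S}{q}}{\HT{p[\bar z:=\bar t]}{S}{q[\bar z:=\bar t]}} & \{\bar z\}\cap X=\var(\bar t)\cap Y=\emptyset
\end{array}
\]}

\end{document}
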